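\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.1in]{geometry}

\newcommand{\lc}{\mathcal{L}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tP}{\widetilde{\Psi}}
\newcommand{\tw}{\widetilde{\omega}}
\newcommand{\ii}{\sqrt{-1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Relative Gerbes and Loop Group Spaces:\\
A Short Proof of the Equivalence of Pre-quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
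\maketitle

\begin{abstract}
Shahbazi showed that the pre-quantizations of a quasi-Hamiltonian $G$-space by
relative gerbes correspond to the pre-quantum line bundles over the associated
Hamiltonian loop group space. We deduce this theorem from two facts: the space
of connections on the circle is convex, and the based loop group is simply
connected. The construction of the correspondence uses no model of the basic
gerbe, no roots or weights, and no central extension. Equivariance then holds
automatically. We also give short proofs of Shahbazi's classification of
relative gerbes and of the integrality criterion for their curvatures.
\end{abstract}

\section{Introduction}

Our aim is to reduce the equivalence between pre-quantizations of group-valued
moment maps and of loop group spaces to the triviality of flat line bundles over
simply connected manifolds.

Gerbes go back to Giraud~\cite{Gi}, and their connections to
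Brylinski~\cite{Br}. Chatterjee~\cite{Ch} and Hitchin~\cite{Hi} described them by
line bundles on the overlaps of an open cover. In this language,
Shahbazi~\cite{Sh} defined a \emph{relative gerbe} for a smooth map to be a gerbe
on the target with a trivialization of its pull-back. She classified these
objects by the third relative integral cohomology group, and characterized their
curvatures by integrality (see also~\cite{Sh1}).

The theory was built for the quasi-Hamiltonian spaces $(M,\omega,\Psi)$ of
Alekseev, Malkin and Meinrenken~\cite{AMM}. Such a space has a moment map
$\Psi:M\to G$, and it is the quotient of a Hamiltonian loop group space $\tM$ by
the based loop group $\Omega G$. The thesis~\cite{Sh} culminates in the
\emph{Equivalence Theorem for Pre-quantization} (see also~\cite{Sh2}): for $G$
compact, simple and simply connected, the relative gerbes pre-quantizing $M$
correspond bijectively to the line bundles pre-quantizing $\tM$.

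The proof in~\cite[\S\S5.1, 5.2, 5.5]{Sh} starts from an explicit gerbe over $G$,
made from the alcove and from coadjoint orbits as in~\cite{Me}. It trivializes the
pull-back of this gerbe under the holonomy map, equivariantly for the central
extension $\widehat{LG}$, using retractions onto loop group orbits and
representations of their stabilizers. This step requires the vertices of the
alcove to be weights. The group action is then used to descend from $\tM$ to $M$.
Other treatments are also equivariant. Laurent-Gengoux and Xu~\cite{LX} work with
central extensions of groupoids. Krepski, who defines a pre-quantization as an
integral class in equivariant relative cohomology, obtains the equivalence
in~\cite[Theorem~A.7]{K1}. In~\cite{K2} he derives it from a Morita invariance
theorem, using equivariant Dixmier--Douady bundles and differential characters.
That version also covers groups that are not simply connected, which we do not
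consider.

We keep Shahbazi's formula for the correspondence, but we descend by means of the
connection instead of the group action. A trivialization over $\tM$ consists of
local line bundles and parallel sections. The line bundles have curvatures pulled
back from $M$, so they are themselves pull-backs, because $\Omega G$ is simply
connected. The sections are pull-backs because $\Omega G$ is connected. As a
result, the trivialization along the holonomy map need not be equivariant or
explicit, and the Poincar\'e lemma supplies it for every $G$ and every level.

Section~2 contains the definitions and two general properties of trivializations.
Section~3 proves the classification and the integrality criterion. The method
there is the classical one of Weil~\cite{We}, and the only economy is that both
results are read off from the same cochain. Section~4, which is independent of
Section~3, proves the Equivalence Theorem (Theorem~\ref{main}) and then shows that
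equivariance is automatic. No result of~\cite{Sh} is assumed.

\section{Gerbes and Connections}

\subsection{Connections on Line Bundles}

Outside Section~3, manifolds may be modelled on a Hilbert space. Line bundles are
Hermitian, and their sections and connections are unitary. Isomorphisms preserve
connections whenever these are present. The curvature of $d-2\pi\ii\,A$ is $dA$.
Simply connected spaces are understood to be connected. We use two standard facts.
\begin{itemize}
\item[(P)] A closed 2-form on a convex open set is exact (Poincar\'e lemma). Hence
it is the curvature of a connection on the trivial line bundle.
\item[(F)] A flat line bundle over a simply connected manifold has a parallel
section.
\end{itemize}

\subsection{Quasi-Line Bundles}

Let $\{U_i\}$ be an open cover of a manifold $X$, with intersections
$U_{ij},U_{ijk},\dots$. All indexed families are alternating in their indices. The
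\v{C}ech differential $\delta$ is applied to forms, sections and line bundles
alike. Writing tensor products by juxtaposition, we have
$(\delta E)_{ij}=E_jE_i^{-1}$ and $(\delta L)_{ijk}=L_{jk}L_{ik}^{-1}L_{ij}$.

\begin{defn}
A \emph{gerbe} $\g$ consists of line bundles $L_{ij}\to U_{ij}$ and sections
$\theta_{ijk}$ of $(\delta L)_{ijk}$ with $\delta\theta=1$. A \emph{connection} on
$\g$ consists of connections on the $L_{ij}$ for which $\theta$ is parallel, and
2-forms $\beta_i\in\Omega^2(U_i)$ with $\delta\beta=\curv L$. Its \emph{curvature}
is the global 3-form $d\beta_i$.
\end{defn}

\begin{defn}
A \emph{quasi-line bundle} $\lc=(E,\psi)$ for $\g$ consists of line bundles
$E_i\to U_i$ and sections $\psi_{ij}$ of $E_iE_j^{-1}L_{ij}$ with
$\delta\psi=\theta$. If $\g$ has a connection, a \emph{connection} on $\lc$ consists
of connections on the $E_i$ for which $\psi$ is parallel. Its \emph{error 2-form}
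is the global form $\beta_i-\curv E_i$. An \emph{isomorphism} is a family of
isomorphisms $E_i\to E_i'$ taking $\psi$ to $\psi'$. We write $\Q(\g,\omega)$ for
the set of isomorphism classes of quasi-line bundles with connection whose error
2-form is $\omega$.
\end{defn}

The next two propositions are well known (cf.~\cite{Ch,Hi}). Both hold with or
without connections.

\begin{prop}\label{diff}
Fix a quasi-line bundle $\lc_0$ for $\g$. Then $\lc\mapsto\lc_0\otimes\lc^{-1}$ is a
bijection from the isomorphism classes of quasi-line bundles for $\g$ to those of
line bundles over $X$. If $\lc_0$ and $\lc$ have error 2-forms $\omega_0$ and
$\omega$, then $\lc_0\otimes\lc^{-1}$ has curvature $\omega-\omega_0$.
\end{prop}

\begin{proof}
Write $\lc_0=(E^0,\psi^0)$ and $\lc=(E,\psi)$. Since $\delta\psi=\delta\psi^0$, the
sections $\psi_{ij}/\psi^0_{ij}$ glue the bundles $E^0_iE_i^{-1}$ into a line
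bundle. Its curvature is $(\beta_i-\omega_0)-(\beta_i-\omega)$. The inverse map sends
$K$ to $(E^0_iK^{-1},\psi^0)$.
\end{proof}

\begin{prop}\label{refine}
Restriction to a refinement of the cover is a bijection on isomorphism classes of
quasi-line bundles. In particular, it does not change $\Q(\g,\omega)$.
\end{prop}

\begin{proof}
If $\g$ has a quasi-line bundle on the original cover, this follows from
Proposition~\ref{diff}. So it suffices to produce one from a quasi-line bundle
$(E_a,\psi_{ab})$ on a refinement $W_a\subset U_{r(a)}$. We abbreviate $r(a)$ to $a$
in the indices of $L$ and $\theta$. For fixed $i$, the pair $(L_{ia},\theta_{iab})$ is
a second quasi-line bundle on the refinement, defined over $U_i$. Hence the bundles
$E_aL_{ia}^{-1}$ glue to a line bundle $E_i\to U_i$. Over $U_{ij}\cap W_a$, the bundle
$E_iE_j^{-1}L_{ij}=(\delta L)_{ija}$ has the section $\theta_{ija}$. These sections
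patch to a section $\psi_{ij}$ because $(\delta\theta)_{ijab}=1$, and
$\delta\psi=\theta$ because $(\delta\theta)_{ijka}=1$. If there are connections, all
the sections used are parallel.
\end{proof}

\section{Relative Gerbes and Integral Relative Cohomology}

Let $\Phi:M\to N$ be a smooth map of finite-dimensional manifolds.

\begin{defn}
A \emph{relative gerbe} $(\lc,\g)$ for $\Phi$ is a gerbe $\g$ on $N$ with a quasi-line
bundle $\lc$ for $\Phi^*\g$. Up to isomorphism and refinement, these form a group
$Ger(\Phi)$ under tensor product. The subgroup $Ger_0(\Phi)$ consists of the pairs for
which $\g$ has a quasi-line bundle $\lc'$ such that $\lc\otimes\Phi^*\lc'^{-1}$ has a
section. A \emph{connection} on $(\lc,\g)$ is a connection on $\g$ and one on $\lc$. Its
\emph{curvature} is $(\tau,\kappa)$, where $\tau$ is the error 2-form of $\lc$ and
$\kappa$ is the curvature of $\g$.
\end{defn}

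\subsection{Relative Cochains}

Fix Riemannian metrics. We present relative gerbes on a cover $\{V_j\}$ of $N$ and a
refinement $\{U_i\}$ of $\{\Phi^{-1}V_j\}$, both consisting of small geodesically
convex sets. All non-empty finite intersections are then contractible. For each kind
of cochain complex $(C,D)$, the relative complex is
\[
C^n(\Phi)=C^{n-1}(M)\oplus C^n(N),\qquad D(y,x)=(\Phi^*x-Dy,\;Dx).
\]
Integral singular cochains give $H^\bullet(\Phi,\mathbb Z)$. A closed relative form is
\emph{integral} if its class lies in the image of this group. We use the following
facts about a single manifold~\cite[\S\S8, 9, 15]{BT}.
\begin{itemize}
\item[(a)] The \v{C}ech complex of smooth real functions is exact in positive degrees.
\item[(b)] The \v{C}ech complex of integer or real constants computes singular
cohomology. The inclusions of real constants and of global forms into the
\v{C}ech--de Rham complex, whose differential is $D=\delta+(-1)^pd$ in \v{C}ech degree
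$p$, induce isomorphisms in cohomology and realize the de Rham isomorphism.
\end{itemize}
The chain maps in (b) commute with pull-back and refinement, so (b) also holds for the
relative complexes by the five lemma. The relative form of (a) holds in degrees
$\geq2$. Indeed, if $(g,f)$ is a cocycle of such a degree, then $f=\delta f'$, and the
cocycle $\Phi^*f'-g$ equals some $\delta g'$. Thus $(g,f)=\delta(g',f')$.

\subsection{Classification and Curvature}

\begin{thm}\label{class}
There is a short exact sequence
\[
0\to Ger_0(\Phi)\to Ger(\Phi)\xrightarrow{\ \chi\ }H^3(\Phi,\mathbb Z)\to0.
\]
\end{thm}

\begin{proof}
Trivialize the bundles $L_{jj'}$ and $E_i$, and write $\theta=e^{2\pi\ii f}$ and
$\psi=e^{2\pi\ii g}$. The axioms $\delta\psi=\Phi^*\theta$ and $\delta\theta=1$ say exactly
that
\begin{equation}\label{mn}
(m,n):=\delta(g,f)
\end{equation}
is integer-valued. A change of logarithms adds an arbitrary integer cochain to $(g,f)$,
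and a change of trivializations adds an arbitrary coboundary. Hence $\chi=[(m,n)]$ is
independent of these choices, and it is additive. It is also independent of the covers:
refinement preserves it, and any two choices of convex covers refine their union.

By (a), every integer 3-cocycle has the form~\eqref{mn}, so $\chi$ is onto. Next,
$\chi=0$ if and only if the logarithms can be chosen with $\delta(g,f)=0$. By (a) again,
this holds if and only if the trivializations can be chosen with $\theta=1$ and $\psi=1$.
In that case $(\lc,\g)\in Ger_0(\Phi)$, with $\lc'$ trivial. Conversely, suppose we are
given $\lc'=(E',\psi')$ and a section $s$ of $\lc\otimes\Phi^*\lc'^{-1}$. Trivialize $E'$,
then $L$ by means of $\psi'$, and $E$ by means of $s$. This makes $\theta=1$ and $\psi=1$.
\end{proof}

\begin{thm}\label{integral}
A closed relative 3-form $(\tau,\kappa)$ is the curvature of a relative gerbe with
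connection if and only if it is integral.
\end{thm}

\begin{proof}
In the trivializations above, let $A$ and $a$ be the connection 1-forms of $L$ and $E$. The
conditions for a connection with curvature $(\tau,\kappa)$ are
\[
d\beta=\kappa,\quad \delta\beta=dA,\quad \delta A=df,\quad
\Phi^*\beta-da=\tau,\quad \Phi^*A-\delta a=dg .
\]
Together with~\eqref{mn}, these are the components of the single equation
\begin{equation}\label{spark}
D\,(a-g,\ \beta+A-f)=(\tau,\kappa)-(m,n).
\end{equation}
Every relative \v{C}ech--de Rham cochain of degree two has the form $(a-g,\beta+A-f)$. So a
relative gerbe with curvature $(\tau,\kappa)$ exists if and only if $(\tau,\kappa)$ is
cohomologous to an integer cocycle. By (b), this is integrality.
\end{proof}

\begin{rem}
Equation~\eqref{spark} is the relative version of the spark equation of Harvey and
Lawson~\cite{HL}.
\end{rem}

\section{Pre-quantization of Group-Valued Moment Maps}

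\subsection{Gerbes over a Vector Space}

We use the nerve theorem~\cite[Corollary~4G.3]{Ha}: if all non-empty finite intersections
of an open cover of a paracompact space are contractible, then the space is homotopy
equivalent to the nerve of the cover.

\begin{prop}\label{convex}
Let $\g$ be a gerbe with connection on a Hilbert space, with curvature $d\varpi$. Then
$\Q(\g,\varpi)$ has exactly one element.
\end{prop}

\begin{proof}
By Proposition~\ref{refine}, we may assume that the $U_i$ are balls. By (P), choose line
bundles $E_i$ with curvature $\beta_i-\varpi$. Then $E_iE_j^{-1}L_{ij}$ is flat over the
convex set $U_{ij}$, so by (F) it has a parallel section $\psi_{ij}$. The ratio
$\theta/\delta\psi$ is constant on each $U_{ijk}$, so it is a $U(1)$-valued 2-cocycle on the
nerve. The nerve is contractible, hence $\theta/\delta\psi=\delta z$ for some constants
$z_{ij}$. Thus $(E,z\psi)$ lies in $\Q(\g,\varpi)$. Uniqueness follows from
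Proposition~\ref{diff} and (F).
\end{proof}

\subsection{Descent along Simply Connected Fibres}

\begin{prop}\label{descent}
Let $p:Y\to X$ be a locally trivial fibre bundle with simply connected fibres, and let $\g$
be a gerbe with connection on $X$, with curvature $d\omega$. Then
\[
p^*:\Q(\g,\omega)\longrightarrow\Q(p^*\g,p^*\omega)
\]
is a bijection.
\end{prop}

\begin{proof}
Let $K$ be a line bundle with connection over an open subset of $X$. A parallel section of
$p^*K$ is constant along the fibres, since they are connected. As $p$ has local sections, it
is the pull-back of a unique parallel section of $K$. In particular, an isomorphism
$p^*\lc\cong p^*\lc'$ descends to $X$, which proves injectivity.

For surjectivity, Proposition~\ref{refine} lets us assume that the $U_i$ are coordinate balls
over which $p$ is trivial. By (P), choose line bundles $E_i\to U_i$ with curvature
$\beta_i-\omega$. Let $(\widetilde E,\widetilde\psi)\in\Q(p^*\g,p^*\omega)$, given on the cover
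$\{p^{-1}U_i\}$. The bundles $\widetilde E_i$ and $p^*E_i$ have the same curvature, and
$p^{-1}U_i$ is simply connected. By (F), we may therefore take $\widetilde E_i=p^*E_i$. Now
$\widetilde\psi_{ij}$ is a parallel section of $p^*(E_iE_j^{-1}L_{ij})$, so it equals
$p^*\psi_{ij}$ for a parallel section $\psi_{ij}$. Finally, $p^*\delta\psi=p^*\theta$ gives
$\delta\psi=\theta$.
\end{proof}

\subsection{Hamiltonian Loop Group Spaces}

Let $G$ be a compact, simple, simply connected Lie group, and let $B$ be an invariant inner
product on $\mathfrak g$ of integral level $k$. Fix any gerbe with connection $\g$ on $G$ whose
curvature is $\eta=\frac1{12}B(\theta^L,[\theta^L,\theta^L])$. Loops are taken in a fixed Sobolev
class, as in~\cite{AMM}. The loop group $LG$ acts on the Hilbert space
$L\mathfrak g^*=\Omega^1(S^1,\mathfrak g)$ by $g\cdot A=\operatorname{Ad}_gA-g^*\theta^R$, and we put
$\langle A,\xi\rangle=\int_{S^1}B(A,\xi)$. Since $\pi_1(G)=0$, and $\pi_2(G)=0$ for every compact
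Lie group~\cite[V.7]{BtD}, both $\Omega G$ and $LG\cong\Omega G\rtimes G$ are simply connected.

We recall how quasi-Hamiltonian $G$-spaces $(M,\omega,\Psi)$ correspond to Hamiltonian $LG$-spaces
$(\tM,\tw,\tP)$ with proper moment map~\cite[Section~8]{AMM}. Our 2-forms are the negatives of those
in~\cite{AMM}. The holonomy map is a principal $\Omega G$-bundle, and $p:\tM\to M$ is its pull-back
under $\Psi$:
\[
\begin{CD}
\tM @>\tP>> L\mathfrak g^*\\
@VpVV @VV\Hol V\\
M @>\Psi>> G.
\end{CD}
\]
For a certain 2-form $\varpi$ on $L\mathfrak g^*$, independent of $M$, one has
\begin{equation}\label{forms}
d\omega=\Psi^*\eta,\qquad d\varpi=\Hol^*\eta,\qquad \tw=p^*\omega-\tP^*\varpi .
\end{equation}

\begin{defn}
A \emph{pre-quantization of $M$} is a relative gerbe with connection $(\lc,\g)$ for $\Psi$ with
curvature $(\omega,\eta)$. As $\g$ is fixed, the isomorphism classes form the set
$\Q(\Psi^*\g,\omega)$. A \emph{pre-quantization of $\tM$} is a line bundle with connection over $\tM$
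with curvature $\tw$.
\end{defn}

One may also require the line bundle to be $\widehat{LG}$-equivariant, as is done in the proof
in~\cite{Sh}. Proposition~\ref{equiv} below shows that this gives the same notion.

\begin{thm}[Equivalence Theorem for Pre-quantization]\label{main}
Up to isomorphism, there is a unique quasi-line bundle with connection $\lc_0$ for $\Hol^*\g$ with error
2-form $\varpi$. For every quasi-Hamiltonian $G$-space $M$, the map
\[
\lc\longmapsto\tP^*\lc_0\otimes(p^*\lc)^{-1}
\]
is a bijection from the isomorphism classes of pre-quantizations of $M$ to those of the corresponding
Hamiltonian $LG$-space $\tM$.
\end{thm}

\begin{proof}
The first assertion is Proposition~\ref{convex}. The fibre $\Omega G$ of $p$ is simply connected, so by
Proposition~\ref{descent},
\[
p^*:\Q(\Psi^*\g,\omega)\longrightarrow\Q(p^*\Psi^*\g,\,p^*\omega)
\]
is a bijection. The gerbe $p^*\Psi^*\g=\tP^*\Hol^*\g$ has the quasi-line bundle $\tP^*\lc_0$, with error
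2-form $\tP^*\varpi$. By Proposition~\ref{diff}, taking the difference with it identifies the right-hand
set with the classes of line bundles of curvature $p^*\omega-\tP^*\varpi=\tw$.
\end{proof}

\subsection{Equivariance}

So far we have used only the square above and~\eqref{forms}. We now use that $\tw$ is invariant, that
$\tP$ is equivariant, and that
\begin{equation}\label{moment}
\iota(\xi_{\tM})\tw=-d\langle\tP,\xi\rangle,\qquad
\xi_{\tM}(x)=\tfrac{d}{dt}\big|_{t=0}\exp(t\xi)\cdot x .
\end{equation}
Let $\widehat{LG}$ be the central extension of $LG$ by $U(1)$ at level $k$~\cite[Chapter~4]{PS}. Its Lie
algebra is $L\mathfrak g\oplus\mathbb R$, with cocycle $\sigma(\xi,\zeta)=\int_{S^1}B(\xi,d\zeta)$. The
projection to $\mathbb R$ defines a left-invariant 1-form $\gamma$ on $\widehat{LG}$. It satisfies
$d\gamma=-\sigma$, and it restricts to $dz/(2\pi\ii\,z)$ on the central circle. The following is
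Kostant's lifting argument~\cite{Ko} in this setting; see~\cite[\S4.1]{LX} for a groupoid version.

\begin{prop}\label{equiv}
Every pre-quantization $K$ of $\tM$ carries a unique smooth action of $\widehat{LG}$ that covers the
action on $\tM$, preserves the metric and the connection, and has weight one on the central circle.
Isomorphisms of pre-quantizations are equivariant.
\end{prop}

\begin{proof}
Let $\alpha,\pr:\widehat{LG}\times\tM\to\tM$ be the action and the projection. Put
$\lambda=\langle\tP,\vartheta\rangle-\gamma$, where $\vartheta$ is the pull-back of the left Maurer--Cartan
form of $LG$. Then
\[
\alpha^*\tw-\pr^*\tw=d\lambda .
\]
Indeed, both sides are invariant under left translation in the first factor and vanish on the central
direction. At $(1,x)$, on the vectors $(\xi,v)$ and $(\zeta,w)$, both equal
\[
\langle d\tP(v),\zeta\rangle-\langle d\tP(w),\xi\rangle
-\langle\tP,[\xi,\zeta]\rangle+\sigma(\xi,\zeta).
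\]
For the left side this follows from~\eqref{moment} and $d\tP(\zeta_{\tM})=[\zeta,\tP]-d\zeta$.

Hence the connection $\nabla+2\pi\ii\,\lambda$ on $\Hom(\pr^*K,\alpha^*K)$ is flat. Over $U(1)\times\tM$ it
has the parallel section $z\cdot\mathrm{id}$. As $LG$ is simply connected, $\widehat{LG}$ is connected and
$\pi_1(U(1))\to\pi_1(\widehat{LG})$ is onto. So this section extends to a parallel section $u$ over
$\widehat{LG}\times\tM$, that is, to a family of maps $u_g:K\to K$ covering the action. Each $u_g$ preserves
the connection, because $\lambda$ vanishes on $\{g\}\times\tM$. For fixed $g$, the family
$h\mapsto u_g^{-1}u_{gh}$ is again parallel, by the left invariance of $\lambda$. It agrees with $u$ at $h=1$,
and therefore $u_{gh}=u_gu_h$.

Over each component of $\tM$, two such actions differ by a smooth character of $LG$. This character is
trivial, since $LG$ is connected and $L\mathfrak g=[\mathfrak g,L\mathfrak g]$. Uniqueness implies the last
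assertion.
\end{proof}

\begin{rem}
Equivariance is automatic over $M$ as well. Suppose that the cover of $G$ is conjugation invariant, and
that $G$ acts on the $L_{ij}$ preserving $\theta$, the connections and the $\beta_i$. Then each $E_i$ in a
pre-quantization of $M$ has invariant curvature. As $G$ is simple and simply connected, its action lifts
uniquely to a connection-preserving action on $E_i$~\cite{Ko}. The parallel sections $\psi_{ij}$ are
invariant because $G$ has no non-trivial characters. So Theorem~\ref{main} also holds with equivariant
pre-quantizations on both sides.
\end{rem}

\end{document}
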